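\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\newcommand{\pro}{\mathbb{P}_1}
\newcommand{\po}{\mathbb{P}_1(K)}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dip}{\delta_{\p}}
\newcommand{\vap}{v_{\p}}

\title{Finite orbits for rational functions\\ via the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $S$ be a finite set of places of a number field $K$, including the
archimedean ones. A theorem of Canci bounds, in terms of $|S|$ alone, the
length of the finite orbits in $\po$ of a rational map with good reduction
outside $S$. We give a short proof, with a bound exponential in $|S|$, based
on the product formula and a comparison of volumes.
\end{abstract}

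\section*{Introduction}

Let $K$ be a number field and let $\Phi\colon\pro\to\pro$ be a non-constant
rational map defined over $K$. The \emph{orbit} of a point $P\in\po$ consists
of $P,\Phi(P),\Phi^2(P),\ldots$, and its \emph{length} is the number of
distinct points in this sequence. When the length is finite the sequence is
eventually periodic, and the points which recur form a \emph{cycle}.

The map $\Phi$ has \emph{good reduction} at a prime ideal $\p$ if
$\Phi=[F:G]$ for two binary forms $F,G$ of equal degree, with $\p$-integral
coefficients, whose resultant is a $\p$-unit. The last condition means that
the reductions of $F$ and $G$ modulo $\p$ have no common projective zero.
Throughout, $S$ is a set of $s$ places of $K$ which includes every archimedean
place, and we consider maps with good reduction at all $\p\notin S$.

For monic polynomials with $S$-integral coefficients, Narkiewicz \cite{N}
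bounded the length of cycles in terms of $s$, and Narkiewicz and Pezda
\cite{NP} treated all finite orbits. For rational maps, cycles were bounded by
Morton and Silverman \cite[Corollary B]{MS1}. Canci \cite[Theorem 1]{C} then
showed that no finite orbit is longer than
\begin{equation}\label{canci}
\left[e^{10^{12}}(s+1)^8(\log(5(s+1)))^8\right]^{s}.
\end{equation}
He combined the bound for cycles with the theorems on unit equations of
Beukers and Schlickewei \cite{BS} and of Evertse, Schlickewei and Schmidt
\cite{ESS}, applied in an extension of $K$ where the ideals become principal.

Later Canci and Paladino \cite{CP} dispensed with \cite{ESS} and obtained the
bound
\begin{equation}\label{cp}
\max\left\{(2^{16s-8}+3)\left[12s\log(5s)\right]^{D},\
\left[12(s+2)\log(5s+5)\right]^{4D}\right\},
\end{equation}
where $D=[K:\mathbb{Q}]\leq 2s$. Their proof still relies on the theorem of
Beukers and Schlickewei, on the results of Morton and Silverman about periods,
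and on the auxiliary extension. Unit equations also underlie the related
estimates of Canci and Vishkautsan \cite{CV} and of Troncoso \cite{T} for the
total number of periodic and pre-periodic points.

Using none of these tools, we shall prove:

\begin{teo}\label{main}
Let $K$ be a number field and $S$ a set of $s<\infty$ places of $K$ including
the archimedean ones. If a rational map $\Phi\colon\pro\to\pro$ defined over
$K$ has good reduction outside $S$, then each finite orbit of $\Phi$ in $\po$
has length at most
\[ c(s)=5^{220}\cdot 2^{96s}. \]
\end{teo}

Since $c(s)<e^{421s}$, this contains Canci's theorem with its explicit bound
(\ref{canci}). For fixed $D$ and large $s$ the bound (\ref{cp}) is smaller
than $c(s)$, but it grows faster than exponentially when $D$ is proportional
to $s$. We have not tried to optimize the constants.

The proof starts by choosing, in a finite set, four points whose cross-ratio
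has the largest height, say $H$. The position of any other point relative to
these four is recorded by a vector in $\mathbb{R}^{3s}$. By maximality, any
two such vectors are within $6H$ of each other. On the other hand, under an
integrality condition which comes from good reduction, they are at least $H/3$
apart, unless $H$ is small. Hence their number is bounded independently of
$H$.

Several ingredients are borrowed. Proposition \ref{dist}, which we prove
directly, is a variant of the distance relations in
\cite[Propositions 5.1, 5.2, 6.1]{MS2} and \cite[Remark 1]{C}. The
construction of units from periodic points goes back to \cite{N} and
\cite{MS2}, and we follow \cite{C} in passing to every $n$-th point of an
orbit, $n$ being the period. A gap principle for heights followed by a count
of balls in a normed space is a standard elementary step in the theory of unit
equations, see \cite{BS}. There one needs Diophantine approximation in
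addition, to limit the range of the heights. The point of the present note is
that the extremal choice of the four points makes this second step
unnecessary. For a different problem, on prime factors of sums of integers,
an elementary substitute for unit equations was given by Stewart and Tijdeman
\cite{ST}.

As in \cite{C}, the theorem applies uniformly to a finitely generated
semigroup.

\begin{coroll}\label{semigroup}
Let $\Phi_1,\ldots,\Phi_k$ be endomorphisms of $\pro$ defined over $K$, and
let $s$ be the number of places which are archimedean or of bad reduction for
some $\Phi_i$. Then $c(s)$ bounds the length of the finite orbits in $\po$ of
every composition of these maps.
\end{coroll}

\section{Proofs}

We keep $K$, $S$ and $s$ as above, and we write:
\begin{itemize}
\item[$\vap$] for the valuation at a prime ideal $\p$, with
$\vap(K^\ast)=\mathbb{Z}$;
\item[$R_S$] for the ring of those $x\in K$ with $\vap(x)\geq0$ for all
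$\p\notin S$;
\item[$|x|_v$] for $|\sigma(x)|$, $|\sigma(x)|^2$ or
$(\mathrm{N}\p)^{-\vap(x)}$, according as the place $v$ is given by a real
embedding $\sigma$, a complex embedding $\sigma$ or a prime ideal $\p$;
\item[$h(x)$] for the height $\sum_v\log\max\{1,|x|_v\}$, summed over all
places of $K$;
\item[$\ell(x)$] for the vector $(\log|x|_v)_{v\in S}\in\mathbb{R}^s$, where
$x\in K^\ast$;
\item[$\|\cdot\|$] for the sum of the absolute values of the coordinates of a
real vector;
\item[$\tau(n)$] for the number of positive divisors of $n$.
\end{itemize}
For $x,y\in K^\ast$ the product formula $\sum_v\log|x|_v=0$ gives
\begin{equation}\label{quot}
h(x/y)=\sum_v\log\max\{|x|_v,|y|_v\}
\end{equation}
and $h(x)=h(1/x)=\frac12\sum_v\bigl|\log|x|_v\bigr|$. Only the places in $S$
contribute to the height of an element of $R_S$. Therefore
\begin{align}
\|\ell(x)\|&\leq 2h(x)&&\text{for all $x\in K^\ast$},\label{up}\\
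\|\ell(x)\|&\geq h(x)&&\text{if $x$ or $1/x$ lies in $R_S$}.\label{low}
\end{align}

For points $P=[x_1:y_1]$ and $Q=[x_2:y_2]$ of $\po$, with chosen coordinates,
put $\langle P,Q\rangle=x_1y_2-x_2y_1$. Call coordinates $(x,y)$
\emph{$\p$-primitive} if $\min\{\vap(x),\vap(y)\}=0$. The logarithmic distance
of \cite{MS2} is
\[ \dip(P,Q)=\vap(\langle P,Q\rangle)\in\mathbb{Z}_{\geq0}\cup\{\infty\}, \]
computed in $\p$-primitive coordinates. The \emph{cross-ratio} of four
distinct points is
\[ (P,Q;A,B)=\frac{\langle P,A\rangle\langle Q,B\rangle}
{\langle P,B\rangle\langle Q,A\rangle}\in K^\ast. \]
It does not depend on the coordinates and is invariant under
$\mathrm{PGL}_2(K)$. It is inverted by exchanging $P$ with $Q$, or $A$ with
$B$, and is unchanged by exchanging the two pairs. Taking $\p$-primitive
coordinates we get
\begin{equation}\label{val}
\vap\bigl((P,Q;A,B)\bigr)=\dip(P,A)+\dip(Q,B)-\dip(P,B)-\dip(Q,A).
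\end{equation}
We identify $\po$ with $K\cup\{\infty\}$, so that
$(x,y;a,\infty)=(x-a)/(y-a)$.

Good reduction enters only through the following statement.

\begin{prop}\label{dist}
Let $\Phi$ have good reduction at $\p$. Suppose that the points
$P_i=\Phi^i(P)$ form a finite orbit in $\po$, whose cycle has length $n$. Then
for all $i\geq0$ and $k\geq1$
\begin{align}
\dip(P_i,P_{i+k})&\leq\dip(P_{i+1},P_{i+1+k}),\label{mono}\\
\dip(P_i,P_{i+k})&=\dip(P_i,P_{i+\gcd(k,n)}).\label{gcd}
\end{align}
\end{prop}

\begin{proof}
Fix an integer $r\geq1$ and write $A\sim B$ when $\dip(A,B)\geq r$. A
$\p$-primitive vector has a coordinate which is a $\p$-unit. Hence $A\sim B$
holds exactly when $\p$-primitive coordinates of $A$ and $B$ agree modulo
$\p^r$ up to a unit factor, and $\sim$ is an equivalence relation. The pair of
forms $(F,G)$ sends $\p$-primitive vectors to $\p$-primitive vectors, because
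its reduction has no projective zero. By homogeneity, $A\sim B$ implies
$\Phi(A)\sim\Phi(B)$. As $r$ is arbitrary, this proves (\ref{mono}).

Thus $\Phi$ acts on the equivalence classes. Let $C$ be the class of $P_i$ and
let $g=\gcd(k,n)$. For (\ref{gcd}) it is enough to show that $\Phi^k(C)=C$ if
and only if $\Phi^g(C)=C$. If $C$ is not periodic, both equalities fail. If
$C$ has least period $q$, then it contains $P_{i+jq}$ for all $j\geq0$, and so
it contains a point of the cycle. Then $\Phi^n(C)=C$, so $q\mid n$, and
$q\mid k$ is equivalent to $q\mid g$.
\end{proof}

The main step is a statement about arbitrary finite sets.

\begin{prop}\label{key}
Every finite set $X\subset\po$ with $|X|\geq4$ has a subset $T$ of four points
with the following property. Let $Y\subset X\setminus T$ be such that
\begin{equation}\label{int}
(x,y;a,b)\in R_S\quad\text{or}\quad(x,y;a,b)^{-1}\in R_S
\end{equation}
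whenever $x,y\in Y$ and $a,b\in T$ are distinct. Then $|Y|\leq37^{3s}$.
\end{prop}

For its proof we need the usual packing estimate.

\begin{lemma}\label{pack}
In a real normed space of dimension $m$, a closed ball of radius $R$ contains
at most $(1+2R/\rho)^m$ points at mutual distances $\geq\rho>0$.
\end{lemma}

\begin{proof}
The open balls of radius $\rho/2$ about the points are disjoint and lie in a
ball of radius $R+\rho/2$. Compare volumes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $H$ be the largest height of a cross-ratio of four distinct points of $X$.
Choose $T=\{a,b,c,d\}$ so that $t=(a,b;c,d)$ has height $H$. After applying an
element of $\mathrm{PGL}_2(K)$, which changes no cross-ratio, we may assume
that $d=\infty$.

\medskip
\emph{Case $H<s\log64$.} Fix an embedding $K\subset\mathbb{C}$, and note that
$|u|\leq e^{h(u)}$ for all $u\in K^\ast$. Take distinct
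$y,z\in X\setminus\{\infty\}$ with $\rho=|y-z|$ minimal. Every other point $x$
of $X\setminus\{\infty\}$ satisfies
\[ |x-z|=|(x,y;z,\infty)|\,\rho\leq64^s\rho. \]
Lemma \ref{pack}, applied in the plane, gives
\[ |Y|\leq|X|-1\leq(1+2\cdot64^s)^2\leq129^{2s}<37^{3s}. \]

\emph{Case $H\geq s\log64$.} For $x\in Y$ put
\[ \Lambda(x)=\bigl(\ell(x-a),\ell(x-b),\ell(x-c)\bigr)\in\mathbb{R}^{3s}. \]
We claim that any two distinct points $x,y\in Y$ satisfy
\begin{equation}\label{gap}
H/3\leq\|\Lambda(x)-\Lambda(y)\|\leq6H.
\end{equation}
Granted this, $\Lambda$ is injective, and Lemma \ref{pack} with $R=6H$ and
$\rho=H/3$ yields $|Y|\leq37^{3s}$.

The automorphism $z\mapsto(x-z)/(y-z)$ sends $\infty$ to $1$, and it sends
$a,b,c$ to
\[ u_a=(x,y;a,\infty),\qquad u_b=(x,y;b,\infty),\qquad u_c=(x,y;c,\infty). \]
We have $\Lambda(x)-\Lambda(y)=(\ell(u_a),\ell(u_b),\ell(u_c))$. Each of
$u_a,u_b,u_c$ is a cross-ratio of points of $X$, so its height is at most $H$.
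The upper bound in (\ref{gap}) now follows from (\ref{up}).

For the lower bound, the invariance of the cross-ratio gives
\[ t=(u_a,u_b;u_c,1)=\frac{(u_a-u_c)(u_b-1)}{(u_a-1)(u_b-u_c)}
=\frac{u_au_b-u_a-u_bu_c+u_c}{u_au_b-u_au_c-u_b+u_c}. \]
At a place $v$, the numerator and the denominator of the last fraction both
have absolute value at most
\[ \varepsilon_v\max\{1,|u_a|_v\}\max\{1,|u_b|_v\}\max\{1,|u_c|_v\}, \]
where $\varepsilon_v=16$ if $v$ is archimedean and $\varepsilon_v=1$
otherwise. There are at most $s$ archimedean places. Using first (\ref{quot}),
and then (\ref{int}) together with (\ref{low}), we obtain
\[ H\leq s\log16+h(u_a)+h(u_b)+h(u_c)\leq s\log16+\|\Lambda(x)-\Lambda(y)\|. \]
Since $s\log16\leq2H/3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the points $P_i=\Phi^i(P)$ form an orbit of length $N$, so that
$P_0,\ldots,P_{N-1}$ are distinct, and let $n$ be the length of its cycle. We
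apply Proposition \ref{key} twice, to bound $N/n$ and then $n$.

\medskip
First put $Q_i=P_{in}$ and $X=\{Q_i\mid 0\leq i<N/n\}$. For $\p\notin S$ let
$e_i=\dip(Q_i,Q_{i+1})$. By (\ref{mono}) and (\ref{gcd}),
\[ e_0\leq e_1\leq e_2\leq\ldots\qquad\text{and}\qquad
\dip(Q_i,Q_j)=e_{\min\{i,j\}}\quad\text{for }i\neq j. \]
Up to inversion, any cross-ratio of four distinct points of $X$ can be written
as $(Q_i,Q_j;Q_k,Q_l)$, where $i$ is the least of the four indices and $k<l$.
By (\ref{val}) its valuation at $\p$ is then
\[ e_i+e_{\min\{j,l\}}-e_i-e_{\min\{j,k\}}\geq0. \]
This holds for every $\p\notin S$. So either $|X|<4$, or Proposition \ref{key}
applies with $Y=X\setminus T$. In both cases
\begin{equation}\label{tail}
N/n\leq|X|\leq4+37^{3s}\leq2^{16s}.
\end{equation}

Next let $X$ be the cycle. Suppose that $n\geq4$, and take $T\subset X$ as in
Proposition \ref{key}. For $a\in T$ and $x\in X\setminus T$ write
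$x=\Phi^k(a)$ with $0<k<n$, and put $g_a(x)=\gcd(k,n)$. Divide $X\setminus T$
into at most $\tau(n)^4$ parts according to the four divisors $g_a(x)$,
$a\in T$. If $x$ and $y$ are in the same part, then (\ref{gcd}), applied to
the orbit of $a$, shows that $\dip(x,a)=\dip(y,a)$ for all $a\in T$ and
$\p\notin S$. By (\ref{val}), each part satisfies (\ref{int}). Hence
\begin{equation}\label{cycle}
n\leq4+\tau(n)^4\,37^{3s}\leq\tau(n)^4\,2^{16s},
\end{equation}
and this is trivially true for $n<4$ as well.

It remains to insert the standard estimate for $\tau(n)$. Let $m\geq0$ be an
integer. For a prime $p>32$ we have $m+1\leq2^m\leq p^{m/5}$. For each of the
eleven primes $p<32$ we have $m+1\leq5(\lfloor m/5\rfloor+1)\leq5p^{m/5}$.
Multiplying over the prime factorization of $n$ we find
$\tau(n)\leq5^{11}n^{1/5}$. So (\ref{cycle}) gives
$n^{1/5}\leq5^{44}\,2^{16s}$, that is
\[ n\leq5^{220}\,2^{80s}. \]
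Together with (\ref{tail}) this yields $N\leq5^{220}\,2^{96s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semigroup}]
If two pairs of binary forms each have no common projective zero modulo $\p$,
the same is true of their composition. Thus every composition of the $\Phi_i$
has good reduction outside the $s$ places in the statement, and Theorem
\ref{main} applies to it.
\end{proof}

\end{document}
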